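\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FC}{\mathcal{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Hf}{\mathcal{H}_{\mathrm f}}
\newcommand{\Df}{\mathcal{D}_{\mathrm f}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
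\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^{\mathrm{D}}}
\newcommand{\od}{^{\mathrm{OD}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Jc}{J^S_{\mathrm{conv},i}}
\newcommand{\Jp}{J^S_{\mathrm{prop},i}}
\newcommand{\sig}[1]{\sigma^S_{\mathrm{#1},ij}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title[A finite-rank approach to the spin conductivity]{A finite-rank approach to the spin conductivity of periodic insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a gapped periodic Hamiltonian, discrete or continuum, which need not conserve spin. Marcelli, Panati and Teufel computed the linear response of the conventional and of the proper spin current to a constant electric field. We give a short, self-contained proof of their theorem under the same hypotheses.

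The method rests on the fact that the perturbed state has finite rank in every Bloch fibre. Trace estimates then reduce to operator norm estimates, and one identity between finite sums yields both the Chern-like term and the vanishing of the spin torque. Neither the ideal of operators with finite trace per unit volume nor the cyclicity of that trace is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to simplify the proof of the general formula for the spin conductivity due to Marcelli, Panati and Teufel \cite[Theorem~5.7]{MPT}.\footnote{Statement numbers in \cite{MPT} refer to the arXiv version dated April 2, 2020.} The formula concerns a gapped periodic Hamiltonian $H_0$ and a spin operator $S$ which need not commute with it. Two operators then compete for the role of spin current in the direction $i$:
\begin{enumerate}[label=(\roman*)]
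\item the \emph{conventional} current $\Jc=\frac12\big(\iu[H_0,X_i]S+\iu S[H_0,X_i]\big)$;
\item the \emph{proper} current $\Jp=\iu[H_0,X_iS]$ of \cite{SZXN}.
\end{enumerate}
A field of strength $\eps$ in the direction $j$ deforms the Fermi projection $\Pi_0$ into a non-equilibrium almost-stationary state (NEASS) $\Pi^\eps=\Pi_0+\eps\Pi_1+\cdots$. The conductivity of a current $J$ is the coefficient of $\eps$ in $\re\tau(J\Pi^\eps)$, where $\tau$ is the trace per unit volume. The theorem writes the conventional conductivity as a double commutator plus explicit corrections. It also shows that the proper conductivity differs from it by a term which does not depend on the origin.

A proof has to answer two questions.
\begin{enumerate}[label=(Q\arabic*)]
\item Why does $\tau(J\Pi^\eps)$ exist, and why can it be expanded in $\eps$, although $H_0$ may be unbounded and $\Jp$ is not periodic?
\item Where do the double commutator and the independence of the origin come from?
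\end{enumerate}

\subsection{Two approaches to the trace per unit volume}
The proof in \cite{MPT} is set in the ideal of periodic operators with $\tau(|A|)<\infty$, and imports the conditional cyclicity of $\tau$ from \cite{BGKS}. Each operator that occurs, including each piece of the Taylor remainder, has to be placed in this ideal. The orbital part of the response is split into five operators, and the spin torque is evaluated by a separate contour integration. Altogether the argument uses nearly twenty auxiliary statements.

We pass instead to the Bloch fibres at the outset. There $\Pi^\eps(k)$ has a fixed finite rank, so the only trace estimate we need is
\begin{equation}\label{eq:rank}
\|B\|_1\le \rank(B)\,\|B\|,
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

\subsection{Main result and steps of the proof}
We prove the full statement of \cite[Theorem~5.7]{MPT}, recalled as Theorem~\ref{thm:main}. It covers discrete and continuum models in any dimension, with ordinary or magnetic translations. There are three steps.

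First, a Fourier coefficient formula turns every trace per unit volume into an integral of fibre traces, with $X_i$ replaced by a bounded sawtooth function (Proposition~\ref{prop:cell}). Second, $\Pi^\eps(k)$ is jointly smooth in $(\eps,k)$ (Proposition~\ref{prop:neass}). Together with \eqref{eq:rank}, these two facts answer (Q1). Third, in each fibre
\begin{equation}\label{eq:ward}
\Tr\big([H_0,B]\,\Pi_1\big)=-\Tr\big(B\,[X_j,\Pi_0]\big)
\end{equation}
for every bounded $B$ which preserves the domain of the fibre Hamiltonian. The choices $B=[[X_i,\Pi_0],\Pi_0]S$ and $B=S$ answer the two halves of (Q2).

\subsection{Further comments on the literature}
We know of no proof in this generality other than that of \cite{MPT}, to which the review \cite{MM} refers. Monaco and Ul\v{c}akar \cite{MU} give a streamlined computation for tight-binding models, with a different splitting. Fresta and Marcelli \cite{FM} start from Kubo's formula and treat short-range, rotation-symmetric models on the honeycomb structure. In both works the Hamiltonian is bounded and the fibres are finite-dimensional.

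Several of our ingredients are borrowed. The NEASS comes from \cite{Teufel,MPT}, and the contour formula for the inverse Liouvillian goes back at least to \cite{Nenciu}. The fibre formula for $\tau$ of a periodic operator is standard \cite[Lemma~3]{PST}. Moving a commutator with $H_0$ from the observable to the state, as in \eqref{eq:ward}, is the usual route to the Kubo--Chern formula \cite{AG}. It appears in \cite{MPT}, and a similar argument is applied to the spin torque in \cite{MM}. The splitting of $X_i$ into diagonal and off-diagonal parts, the summation over cells, and the final commutator argument for the torque are taken from \cite{MPT}; see also \cite{MPTa}. Our contribution is the finite-rank reduction, which removes the analytic apparatus and lets \eqref{eq:ward} do all the computing, also for unbounded $H_0$. No result of \cite{MPT} is assumed.

\section{Periodic operators with fibres of bounded rank}

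Let $\Gamma\subset\R^d$ be a lattice with basis $a_1,\dots,a_d$. Let $\X$ be $\R^d$ with the Lebesgue measure, or a discrete $\Gamma$-invariant set with the counting measure. On $\Hi=L^2(\X,\C^N)$ we have the position operators $X_l$ and a unitary representation $(T_\gamma\psi)(x)=M(\gamma,x)\psi(x-\gamma)$ of $\Gamma$, where the $M(\gamma,x)$ are unitary matrices. Thus
\begin{equation}\label{eq:shift}
T_\gamma^*X_lT_\gamma=X_l+\gamma_l .
\end{equation}
\emph{Periodic} means commuting with all $T_\gamma$.

For odd $L$ let $\FC_L$ consist of the points $\sum_l\alpha_la_l\in\X$ with $-L/2\le\alpha_l<L/2$.\footnote{The cells in \cite{MPT} are closed and are taken to tile $\X$ up to null sets. In that case both conventions give the same $\chi_L$.} We write $|\FC_L|$ for the volume of this parallelepiped, $\chi_\Lambda$ for multiplication by the indicator function of $\Lambda$, and $\chi_L:=\chi_{\FC_L}$. A \emph{union of cells} is a set $\Lambda=\bigcup_{\gamma\in F}(\FC_1+\gamma)$ with $F\subset\Gamma$ finite and nonempty. Its volume is $|\Lambda|=\#F\,|\FC_1|$, and $b(\Lambda)$ denotes the barycentre of $F$. Each $\FC_L$ is a union of cells with $b(\FC_L)=0$. Set
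\[
\tau_\Lambda(A):=\frac{1}{|\Lambda|}\Tr(\chi_\Lambda A\chi_\Lambda),\qquad
\tau(A):=\lim_{L\to\infty,\ L\text{ odd}}\tau_{\FC_L}(A).
\]

The \emph{sawtooth} $Y_l$ is the bounded periodic multiplication operator which agrees with $X_l$ on $\FC_1$. With $\Hf:=\Ran\chi_1$, the Bloch--Floquet--Zak transform reads
\begin{equation}\label{eq:zak}
(\U\psi)(k)=\eu^{-\iu k\cdot Y}\sum_{\gamma\in\Gamma}\eu^{\iu k\cdot\gamma}\,\chi_1T_\gamma\psi\ \in\Hf,\qquad k\in\R^d.
\end{equation}
Up to the first factor, this is a Fourier series. Let $\BZ$ be a closed fundamental parallelepiped of the dual lattice $\Gamma^*$, so that $|\BZ|\,|\FC_1|=(2\pi)^d$, and put $\varrho(\gamma^*)=\eu^{-\iu\gamma^*\cdot Y}$. Then $\U$ is unitary onto the functions satisfying $\varphi(k+\gamma^*)=\varrho(\gamma^*)\varphi(k)$, with squared norm $|\BZ|^{-1}\int_\BZ\|\varphi(k)\|^2\,\di k$. A family $A(k)$ is \emph{covariant} if $A(k+\gamma^*)=\varrho(\gamma^*)A(k)\varrho(\gamma^*)^{-1}$. We identify it with the periodic operator whose fibres are the $A(k)$. The fibres of $Y_l$ are constant.

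Vectors in $\Ran\chi_\Lambda$ have smooth transforms, since the sum \eqref{eq:zak} is then finite. Smooth families preserve smoothness, and by \eqref{eq:shift} the operator $X_l$ acts on smooth transforms as $\iu\partial_{k_l}$. All products and commutators below are computed on such functions. In particular, for a smooth family $A$,
\begin{equation}\label{eq:der}
[X_l,A](k)=\iu\partial_{k_l}A(k).
\end{equation}

\begin{definition}
A periodic operator $A$ has \emph{bounded rank} if $k\mapsto A(k)\in\Lin(\Hf)$ is smooth and $\sup_k\rank A(k)<\infty$. In this case we put
\[
\av{A}:=\frac{1}{(2\pi)^d}\int_\BZ\Tr A(k)\,\di k .
\]
\end{definition}

\begin{proposition}\label{prop:cell}
Let $A$ have bounded rank and let $\Lambda$ be a union of cells. Then $\chi_\Lambda A\chi_\Lambda$ and $\chi_\Lambda X_lA\chi_\Lambda$ are trace class, and
\begin{equation}\label{eq:cell}
\tau_\Lambda(A)=\av{A},\qquad \tau_\Lambda(X_lA)=\av{Y_lA}+b_l(\Lambda)\av{A}.
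\end{equation}
In particular $\tau(A)=\av A$ and $\tau(X_lA)=\tau_{\FC_1}(X_lA)=\av{Y_lA}$.
\end{proposition}

\begin{proof}
For $\psi\in\Hf$ we have $(\U A\psi)(k)=A(k)\eu^{-\iu k\cdot Y}\psi$. Taking Fourier coefficients in \eqref{eq:zak} gives, on $\Hf$,
\begin{equation}\label{eq:block}
\chi_1T_\gamma A\chi_1=\frac1{|\BZ|}\int_\BZ \eu^{-\iu k\cdot\gamma}\,\eu^{\iu k\cdot Y}A(k)\,\eu^{-\iu k\cdot Y}\,\di k .
\end{equation}
The integrand is norm continuous with uniformly bounded rank, so by \eqref{eq:rank} it is continuous in trace norm. Hence \eqref{eq:block} is trace class, and traces may be taken under the integral.

Up to translations, the finitely many cell-to-cell blocks of $\chi_\Lambda A\chi_\Lambda$ are of the form \eqref{eq:block}, and $X_l\chi_\Lambda$ is bounded. This proves the trace class property. By periodicity and \eqref{eq:shift}, the cell $\FC_1+\gamma$ contributes to the two traces
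\[
\Tr(\chi_1A\chi_1)=|\FC_1|\av A\quad\text{and}\quad \Tr\big((Y_l+\gamma_l)\chi_1A\chi_1\big)=|\FC_1|\av{(Y_l+\gamma_l)A},
\]
respectively. Now average over $\gamma\in F$.
\end{proof}

\section{The model at equilibrium}

The following hypotheses are those of \cite[Assumption~3.1 and Definition~5.1]{MPT}. They are in force from now on.

\begin{assumption}\label{ass}\
\begin{enumerate}[label=(H$_\arabic*$)]
\item $H_0$ is periodic, self-adjoint and bounded from below. Its fibres are self-adjoint on a common domain $\Df\subset\Hf$, which is invariant under $\varrho(\Gamma^*)$ and carries the graph norm of $H_0(0)$. The family $k\mapsto H_0(k)\in\Lin(\Df,\Hf)$ is smooth and covariant.
\item The Fermi energy $\mu$ lies in a spectral gap of $H_0$, and the fibres of $\Pi_0:=\chi_{(-\infty,\mu)}(H_0)$ have finite rank.
\item $S=1\otimes s$, with $s$ a Hermitian $N\times N$ matrix, is periodic. Its constant fibre restricts to an element of $\Lin(\Df)$.\hfill$\diamond$
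\end{enumerate}
\end{assumption}

Let $C$ be a positively oriented circle, centred on the real axis, which crosses that axis at $\mu$ and below $\spec H_0$.

\begin{lemma}\label{lem:res}
The resolvent $R_z(k)=(H_0(k)-z)^{-1}$ is a smooth map from $C\times\R^d$ to $\Lin(\Hf,\Df)$. Consequently
\begin{equation}\label{eq:riesz}
\Pi_0(k)=\frac{\iu}{2\pi}\oint_C R_z(k)\,\di z
\end{equation}
is smooth with values in $\Lin(\Hf,\Df)$, and has constant rank $m<\infty$.
\end{lemma}

\begin{proof}
The functional calculus acts fibrewise \cite[Theorem~XIII.85]{RS}, so for almost every $k$ we have $\|(H_0(k)-z)u\|\ge\dist(z,\spec H_0)\|u\|$ on $\Df$. By continuity this holds for every $k$. As $H_0(k)$ is self-adjoint, $H_0(k)-z\colon\Df\to\Hf$ is invertible for $z\in C$. Finally, inversion is smooth, and a norm continuous family of projections has locally constant rank.
\end{proof}

We write $A\od:=[[A,\Pi_0],\Pi_0]$ and $A\dg:=A-A\od$ for the off-diagonal and the diagonal part of $A$ with respect to $\Pi_0$. If $A$ is off-diagonal, then $A=\Pi_0A+A\Pi_0$, so its fibres have rank at most $2m$. In view of \eqref{eq:der}, put
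\[
P_l:=[X_l,\Pi_0]=\iu\partial_{k_l}\Pi_0,\qquad V_l:=\iu[H_0,X_l]=\partial_{k_l}H_0,\qquad \dot S:=\iu[H_0,S].
\]
Each $V_l(k)$ is symmetric on $\Df$. Each $P_l(k)$ is skew-adjoint, and it is off-diagonal, as one sees by differentiating $\Pi_0^2=\Pi_0$. Both $P_l$ and $X_l\od=[P_l,\Pi_0]$ are smooth families in $\Lin(\Hf,\Df)$.

An \emph{observable} will mean a smooth covariant family in $\Lin(\Df,\Hf)$. Examples are $V_l$, $\dot S$ and $[H_0,X_l\dg]=-\iu V_l-[H_0,X_l\od]$. The last one commutes with $\Pi_0$ in every fibre. Indeed, $H_0$ and $X_l\dg$ commute with $\Pi_0$ as operators on $C^\infty(\R^d,\Df)$, where $X_l=\iu\partial_{k_l}$, and this space contains the constant functions.

\section{The non-equilibrium almost-stationary state}

The NEASS of $H^\eps=H_0-\eps X_j$ is defined in \cite[Section~4]{MPT} by
\[
\Pi^\eps:=\eu^{-\iu\eps G}\,\Pi_0\,\eu^{\iu\eps G},\qquad G:=\iu\,\mathcal I\big([P_j,\Pi_0]\big),\qquad
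\mathcal I(A):=\frac{\iu}{2\pi}\oint_C R_z[A,\Pi_0]R_z\,\di z .
\]
Clearly $\rank\Pi^\eps(k)=m$. We also set $\Pi_1:=\mathcal I(P_j)$.

\begin{proposition}\label{prop:neass}\
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Pi_1$ is a smooth family in $\Lin(\Hf,\Df)$. Its fibres are self-adjoint and off-diagonal, and $[H_0,\Pi_1]=P_j$ on $\Df$.
\item The map $(\eps,k)\mapsto\Pi^\eps(k)\in\Lin(\Hf,\Df)$ is smooth, and $\partial_\eps\Pi^\eps|_{\eps=0}=\Pi_1$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:pf-neass}.

\section{The formula for the $S$-conductivity}

\begin{definition}
The two $S$-currents are
\[
\Jc=\tfrac12(V_iS+SV_i),\qquad \Jp=V_iS+X_i\dot S .
\]
For $\sharp\in\{\mathrm{conv},\mathrm{prop}\}$, the \emph{$S$-conductivity} $\sigma^S_{\sharp,ij}$ is defined by
\[
\re\tau(J^S_{\sharp,i}\Pi^\eps)-\re\tau(J^S_{\sharp,i}\Pi_0)=\eps\,\sigma^S_{\sharp,ij}+o(\eps).
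\]
\end{definition}

The result involves the operators
\begin{gather*}
\mathsf C:=\iu\,\Pi_0\big[[X_i,\Pi_0]S,\,[X_j,\Pi_0]\big],\qquad \mathsf R:=\iu[H_0,S]\Pi_1,\\
\mathsf E:=\iu[H_0,X_i\dg]S\od\Pi_1+\iu X_i\od[S,H_0]\Pi_1 .
\end{gather*}
All three have bounded rank: $\mathsf C$ contains the factor $\Pi_0$, while $\mathsf R$ and $\mathsf E$ are of the form $K\Pi_1$ with $K$ an observable. The algebraic content of the theorem holds at each $k$ separately.

\begin{proposition}\label{prop:fibre}
In every fibre,
\begin{align}
\Tr(\Jc\Pi_1)&=\re\Tr(V_iS\Pi_1),\label{eq:real}\\
\Tr(V_iS\Pi_1)&=\Tr(\mathsf C+\mathsf E),\label{eq:orb}\\
\Tr\mathsf R&=-\iu\Tr(SP_j).\label{eq:torque}
\end{align}
\end{proposition}

\begin{theorem}[{\cite[Theorem~5.7]{MPT}}]\label{thm:main}
Under Assumption~\ref{ass}, both $S$-conductivities exist for all $i,j\in\{1,\dots,d\}$, and
\begin{equation}\label{eq:split}
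\sig{prop}=\sig{conv}+\sig{rot},
\end{equation}
where
\begin{align}
\sig{conv}&=\frac1{|\FC_1|}\re\Tr\big(\chi_1(\mathsf C+\mathsf E)\chi_1\big),\label{eq:conv}\\
\sig{rot}&:=\re\tau(X_i\mathsf R)=\frac1{|\FC_1|}\re\Tr\big(\chi_1X_i\mathsf R\chi_1\big).\label{eq:rot}
\end{align}
Moreover, $\tau(X_i\mathsf R)$ depends neither on the origin nor on the exhaustion by cells: for every $\alpha\in\R$ and every union of cells $\Lambda$,
\begin{equation}\label{eq:indep}
\tau_\Lambda\big((X_i+\alpha)\mathsf R\big)=\tau\big((X_i+\alpha)\mathsf R\big)=\tau(X_i\mathsf R).
\end{equation}
\end{theorem}

Both statements are proved in Section~\ref{sec:proofs}.

\begin{remark}
Changing the shape of the cell $\FC_1$ changes the sawtooth $Y_i$. The effect on $\sig{rot}$ is the separate question of Unit Cell Consistency, studied in \cite[Proposition~5.9]{MPT} under additional symmetry hypotheses. It is not part of the theorem.\hfill$\diamond$
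\end{remark}

The formula for conserved spin, \cite[Theorem~5.12]{MPT}, follows at once.

\begin{corollary}
If $[H_0,S]=0$, both $S$-conductivities are equal to
\[
\frac{\iu}{(2\pi)^d}\int_\BZ\Tr\Big(S\,\Pi_0(k)\big[\partial_{k_j}\Pi_0(k),\partial_{k_i}\Pi_0(k)\big]\Big)\di k .
\]
\end{corollary}

\begin{proof}
Here $S$ commutes with $\Pi_0$, $P_i$ and $P_j$. Hence $\mathsf E=\mathsf R=0$, and $\mathsf C=\iu S\Pi_0[P_i,P_j]$ is self-adjoint. By \eqref{eq:cell}, both conductivities equal $\av{\mathsf C}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Smoothness of the NEASS}\label{sec:pf-neass}

\begin{proof}[Proof of Proposition~\ref{prop:neass}]
(i) Write $\Pi_1=\frac{\iu}{2\pi}\oint_CR_zAR_z\,\di z$, where $A=[P_j,\Pi_0]$ is self-adjoint and off-diagonal. Smoothness follows from Lemma~\ref{lem:res}. Since $R_z$ commutes with $\Pi_0$, the operator $\Pi_1$ is off-diagonal. It is self-adjoint because $R_z^*=R_{\bar z}$ and conjugation reverses the orientation of $C$. On $\Df$ we have $[H_0,R_zAR_z]=[A,R_z]$, so \eqref{eq:riesz} gives $[H_0,\Pi_1]=[A,\Pi_0]=P_j\od=P_j$.

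(ii) As $R_z$ commutes with $\Pi_0$, we have $G=\iu[\Pi_1,\Pi_0]$. This family is smooth in $\Lin(\Hf,\Df)$, and hence in each of the Banach algebras $\Lin(\Hf)$ and $\Lin(\Df)$. Therefore the three factors $\eu^{-\iu\eps G}$, $\Pi_0$ and $\eu^{\iu\eps G}$ are smooth in $(\eps,k)$, with values in $\Lin(\Df)$, $\Lin(\Hf,\Df)$ and $\Lin(\Hf)$ respectively. The derivative of their product at $\eps=0$ is $-\iu[G,\Pi_0]=\Pi_1\od=\Pi_1$.
\end{proof}

\subsection{The computation in one fibre}

\begin{proof}[Proof of Proposition~\ref{prop:fibre}]
Fix $k$. The operator $\Pi_1$ is self-adjoint and has finite-dimensional range contained in $\Df$. It is thus a finite sum $\sum_n\lambda_n|e_n\rangle\langle e_n|$ with $\lambda_n\in\R$ and $e_n\in\Df$. For any linear map $K\colon\Df\to\Hf$,
\begin{equation}\label{eq:sum}
\Tr(K\Pi_1)=\sum_n\lambda_n\langle e_n,Ke_n\rangle .
\end{equation}
Since $\langle e_n,SV_ie_n\rangle=\overline{\langle e_n,V_iSe_n\rangle}$, this proves \eqref{eq:real}.

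The equation $[H_0,\Pi_1]=P_j$ says that $P_j=\sum_n\lambda_n\big(|H_0e_n\rangle\langle e_n|-|e_n\rangle\langle H_0e_n|\big)$. So if $B$ is bounded and $B\Df\subset\Df$, then \eqref{eq:sum} gives
\[
\Tr\big([H_0,B]\Pi_1\big)=\sum_n\lambda_n\big(\langle H_0e_n,Be_n\rangle-\langle e_n,BH_0e_n\rangle\big)=-\Tr(BP_j).
\]
This is \eqref{eq:ward}. The choice $B=S$ proves \eqref{eq:torque}.

For \eqref{eq:orb}, the Leibniz rule gives
\[
V_iS\Pi_1=\iu[H_0,X_i\dg]S\dg\Pi_1+\mathsf E+\iu[H_0,X_i\od S]\Pi_1 .
\]
The first term is a diagonal operator times an off-diagonal one, so its trace is zero. To the last term we apply \eqref{eq:ward} with $B=X_i\od S=(P_i\Pi_0-\Pi_0P_i)S$. Its trace is
\[
\iu\Tr(\Pi_0P_iSP_j)-\iu\Tr(P_jP_i\Pi_0S)=\iu\Tr\big(\Pi_0[P_iS,P_j]\big)=\Tr\mathsf C,
\]
because the product $P_jP_i$ of two off-diagonal operators commutes with $\Pi_0$.
\end{proof}

\subsection{From the fibres to the conductivities}

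\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be an observable. By Proposition~\ref{prop:neass}, the operators $K\Pi^\eps$ and $K\Pi_1$ have bounded rank. By Taylor's theorem, the fibres of $K(\Pi^\eps-\Pi_0-\eps\Pi_1)$ have norm $O(\eps^2)$, uniformly on the compact set $\BZ$. Their rank is at most $4m$, so \eqref{eq:rank} yields
\begin{equation}\label{eq:expand}
\av{K\Pi^\eps}=\av{K\Pi_0}+\eps\av{K\Pi_1}+O(\eps^2).
\end{equation}
By Proposition~\ref{prop:cell}, for every $\eps$, including $\eps=0$,
\[
\tau(\Jc\Pi^\eps)=\av{\Jc\Pi^\eps},\qquad \tau(\Jp\Pi^\eps)=\av{(V_iS+Y_i\dot S)\Pi^\eps}.
\]
Both $\Jc$ and $V_iS+Y_i\dot S$ are observables, so \eqref{eq:expand} shows that the conductivities exist. By \eqref{eq:real} and \eqref{eq:orb} they are
\[
\sig{conv}=\re\av{V_iS\Pi_1}=\re\av{\mathsf C+\mathsf E},\qquad \sig{prop}=\sig{conv}+\re\av{Y_i\mathsf R}.
\]
Proposition~\ref{prop:cell} turns these identities into \eqref{eq:split}, \eqref{eq:conv} and \eqref{eq:rot}.

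It remains to prove \eqref{eq:indep}. Since $S$ commutes with $X_j$, we have $SP_j=[X_j,S\Pi_0]$. Both $SP_j$ and $S\Pi_0$ have bounded rank, so \eqref{eq:torque} and Proposition~\ref{prop:cell} give
\[
\iu\,|\FC_1|\av{\mathsf R}=\Tr\big(\chi_1[X_j,S\Pi_0]\chi_1\big)=\Tr\big[Y_j,\,\chi_1S\Pi_0\chi_1\big]=0 .
\]
The last step holds because $Y_j$ is bounded and $\chi_1S\Pi_0\chi_1$ is trace class. Hence, by \eqref{eq:cell},
\[
\tau_\Lambda\big((X_i+\alpha)\mathsf R\big)=\av{Y_i\mathsf R}+\big(b_i(\Lambda)+\alpha\big)\av{\mathsf R}=\av{Y_i\mathsf R}
\]
for all $\Lambda$ and $\alpha$.
\end{proof}

\end{document}
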